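\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sk}{\mathsf k}
\newcommand{\ngl}{\mathrm{negl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Price's law for the Teukolsky equation on subextremal Kerr spacetimes: a proof by ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Millet's theorems on the late time behavior of the Teukolsky equation, for all half integer spins and all $|a|<M$. For compactly supported data we find the leading term, uniformly from the black hole interior to null infinity. For data of size $r^{-1-\alpha}$ we obtain the decay rate $t^{-1-\alpha-s-|s|+}$ on spatially compact sets.

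The proof uses no microlocal analysis. It rests on one weighted estimate for the radial equation, in which any polynomial loss in the frequencies is allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Teukolsky equation \cite{Teu} governs scalar, neutrino, electromagnetic and gravitational perturbations of a Kerr black hole. Its decay rates were predicted by Price \cite{Pr} in the non-rotating case. For spin $0$, the sharp local rate is due to Tataru \cite{Tat}, given the local energy decay proved in \cite{DRS}, and to Donninger--Schlag--Soffer \cite{DSS} on Schwarzschild. The leading term on Kerr was computed by Hintz \cite{Hin} and by Angelopoulos--Aretakis--Gajic \cite{AAG}.

For spins $\pm1,\pm2$, Ma--Zhang \cite{MZ} found the leading term when $|a|\ll M$, and for $|a|<M$ assuming an energy--Morawetz estimate. Boundedness and decay for these spins and all $|a|<M$ were proved by Shlapentokh-Rothman--Teixeira da Costa \cite{ST}, through a transformed system that requires integer spin. Higher order expansions of single modes are computed in \cite{CKNO}.

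The general case is a theorem of Millet \cite{Mil}. His proof combines radial point estimates, estimates at normally hyperbolic trapping, and Vasy's second microlocal theory at low energy. We know of no other proof that covers all spins. The proof below replaces these tools by arguments in one variable.

\subsection{Main results}

Fix $s\in\frac12\mathbb Z$ and $|a|<M$, and set
\[
n=|s|+s,\qquad p=1+|s|-s.
\]
We consider solutions of $T_su=0$ in the future of a spacelike hypersurface $\Sigma_0=\{t_0=0\}$, which crosses the future horizon and agrees with $\{t=0\}$ for large $r$. The operator $T_s$ and the hyperboloidal time $\ft$ are defined in Section~\ref{s:geo}. Let $\mathcal D_{N,\alpha}$ be the supremum on $\Sigma_0$ of
\[
r^{1+\alpha}|\Gamma u|+r^{2+\alpha}|\Gamma\partial_{t_0}u|,
\]
where $\Gamma$ runs over products of at most $N$ factors, each being $r\partial_r$ or an angular derivative.

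\begin{theorem}\label{t:weak}
Let $\alpha\in(0,1)$ and $k\in\N$. There is $N$ such that, for all $\eta>0$, $j\le k$ and $\ft\ge1$,
\[
|(\ft\partial_\ft)^ju|\le C_\eta\,\mathcal D_{N,\alpha}\,\ft^{-\alpha+\eta}\frac{r^n}{(\ft+r)^{1+n}}.
\]
\end{theorem}

\begin{theorem}\label{t:strong}
Let $k\in\N$. There is $N$ such that, for compactly supported data in $H^N$ and all $\eta>0$, $j\le k$ and $\ft\ge1$,
\[
|(\ft\partial_\ft)^j(u-\fp)|\le C_\eta\,\ft^{-p-2+\eta}\frac{r^n}{(\ft+r)^{1+n}},
\]
where
\begin{equation}\label{e:p}
\fp=\frac{(-1)^{2|s|}\,2^{2|s|+2}(p-1)!\,M}{(2|s|+1)!}\;
\partial_\ft\Big(\frac1{\ft^{p}(\ft+2r)^{1+n}}\Big)\sum_{|m|\le|s|}I_m\,U_m(r)\,Y_{|s|m}.
\end{equation}
Here $U_mY_{|s|m}$ is the stationary solution in which $U_m$ is a monic polynomial of degree $n$ (Lemma~\ref{l:zero}), and $I_m$ is the integral \eqref{e:I} of the data.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Mil}, with the hypotheses and weights made precise in the two corollaries of Section 8 there. The weighted $L^2$ norms used there control $\mathcal D_{N,\alpha}$ by Sobolev embedding. The error obtained there gains a small power $\ft^{-\epsilon}$ over the leading term, and Theorem~\ref{t:strong} allows any $\epsilon<1$. Unlike those corollaries, we do not compute $N$.

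The introduction of \cite{Mil} prints the error as $r^{n-1+\delta}\ft^{-p-2-\epsilon}(\ft+r)^{-n}$, which differs from the bound in the corollary. Theorem~\ref{t:strong} gives this form too when $\epsilon<\min(\delta,1)$. For $\delta<\epsilon$ it cannot hold: translating $u$ in time does not change $\fp$, while $\partial_\ft\fp$ has size $\ft^{-p-3}$ at $r=\ft$.
\end{remark}

\subsection{Method of proof}

As in \cite{Hin,Mil}, we pass to a forcing problem and take the Fourier transform in $\ft$. Four steps then do the work.

\begin{enumerate}
\item \emph{The radial estimate.} Since polynomial losses are harmless, we can argue by contradiction and discard every term that is $O(L^{-\infty})$, where $L$ is the total frequency. At leading order the potential has at most one barrier. Its imaginary part is a multiple of the derivative of its real part, so one multiplier identity handles both turning points and trapping, for every spin.
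\item \emph{Causality.} For complex frequencies the angular operator is not self-adjoint. We truncate it to a finite matrix. The truncated problem has no trapping, and the real frequency estimate is uniform in the truncation.
\item \emph{Regularity in the frequency.} Each derivative in the frequency shifts the weight of the radial estimate by one. This gives Theorem~\ref{t:weak} at once.
\item \emph{The tail.} The flat equation has an outgoing solution that is polynomial in the frequency. A triangular computation shows that there is one obstruction to correcting it, equal to $2iM(2|s|+1)$. An explicit Laplace integral absorbs the obstruction and produces $\fp$.
\end{enumerate}

Many ingredients are borrowed. The analysis of the radial potential by frequency ranges comes from \cite{DRS,ST}, the redshift estimate from \cite{DR}, and multipliers concentrated at the trapped radius from \cite{BS}. Resolvent bounds by contradiction go back to \cite{Bu}. The time function is the minimal gauge of \cite{PM}. Step 3 follows \cite{Va,Hin,Mil}. Step 4 is a frequency space version of the time integrals of \cite{AAG} and the tail subtraction of \cite{Gaj}; see \cite{LO} for the role of Huygens' principle. Mode stability is due to Whiting \cite{Wh}, and on the real axis to \cite{SR,AMPW,TdC}. We need it for truncated angular operators, so we include the proof.

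We take for granted local energy estimates for linear wave equations, the classical theory of singular points of ODEs, and elementary spectral theory on the sphere. No result of \cite{Mil} is used.

\subsection{Outline of the paper}

Sections~\ref{s:geo} and \ref{s:ana} introduce the operators and function spaces. Section~\ref{s:cauchy} reduces the Cauchy problem to a forcing problem. Section~\ref{s:rad} proves the radial estimate. Section~\ref{s:res} constructs the resolvent and computes its leading singularity. Section~\ref{s:end} concludes, and Appendix~\ref{s:mode} proves mode stability.

\section{Geometric framework}\label{s:geo}

Put
\[
\kappa=\sqrt{M^2-a^2},\qquad r_\pm=M\pm\kappa,\qquad \varpi=r^2+a^2,\qquad\Delta=\varpi-2Mr.
\]
We use ingoing coordinates $t_*=t+\int\varpi\Delta^{-1}dr$ and $\phi_*=\phi+\int a\Delta^{-1}dr$ on the region $r\ge r_0$, where $r_0\in(M,r_+)$ is arbitrary. The boundary $r=r_0$ is spacelike and needs no boundary condition.

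On functions of spin weight $s$, in the frame used in \cite{Mil}, which is regular at the horizon,
\begin{align*}
T_s={}&-\Delta\partial_r^2-(1-s)\Delta'\partial_r-2(\varpi\partial_{t_*}+a\partial_{\phi_*})\partial_r-2(1-2s)r\partial_{t_*}\\
&+\Delta^{[s]}+s-a^2\sin^2\theta\,\partial_{t_*}^2-2a\partial_{t_*}\partial_{\phi_*}+2ias\cos\theta\,\partial_{t_*},\\
\Delta^{[s]}={}&-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{(\partial_{\phi_*}+is\cos\theta)^2}{\sin^2\theta}.
\end{align*}
The spin weighted harmonics $Y_{\ell m}$, with $\ell\in|s|+\N$ and $m\in\{-\ell,\dots,\ell\}$, form an orthonormal basis. They satisfy $\partial_{\phi_*}Y_{\ell m}=imY_{\ell m}$ and
\[
(\Delta^{[s]}+s)Y_{\ell m}=\lambda_\ell Y_{\ell m},\qquad\lambda_\ell=n_\ell p_\ell,\qquad n_\ell=\ell+s,\qquad p_\ell=\ell+1-s.
\]
Thus $n=n_{|s|}$ and $p=p_{|s|}$.

We set $\ft=t_*-h(r)$, where $h=2r+4M\log r+\text{const}$. Then
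\begin{equation}\label{e:h}
h'>2,\qquad\Delta h'=2\varpi-8M^2+4Ma^2/r\le2\varpi-4M^2.
\end{equation}
The time function of \cite{Mil} differs from $\ft$ by a smooth bounded function of $1/r$. This changes $\fp$ by less than the error term.

Finally, $t_0$ is a time function such that $t_0-t_*$ is stationary and $t_0=t$ for large $r$. Note that $t_0-\ft=r+O(\log r)$ as $r\to\infty$.

\section{Analytic framework}\label{s:ana}

Let $X=r\partial_r$ and $Z=r\partial_r r=r(X+1)$. We write $u=O_b(W)$ if $u$ is $O(W)$, and so is the result of applying to $u$ any number of $X$'s and angular derivatives. Let $\cX$ be the space of smooth functions on $r\ge r_0$ that are $O_b(r^{-1})$. The letter $\chi$ denotes a smooth compactly supported cutoff equal to $1$ near $0$.

\subsection{Separation of variables}

Let $\hat u(\sigma)=\int e^{i\sigma\ft}u\,d\ft$. On the azimuthal mode $m$, the operator $T_s$ becomes $\hat T(\sigma)=P(\sigma,m,A(\sigma))$. Here $K=\sigma\varpi-am$ and
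\begin{gather}
A(\sigma)=\Delta^{[s]}+s+a^2\sigma^2\sin^2\theta-2am\sigma+2as\sigma\cos\theta,\notag\\
P(\sigma,m,\lambda)=e^{-i\sigma h}P_*e^{i\sigma h},\qquad P_*=-\Delta\partial_r^2-\big((1-s)\Delta'-2iK\big)\partial_r+2i(1-2s)\sigma r+\lambda.\label{e:P*}
\end{gather}
Explicitly, $P=-\Delta\partial_r^2-B_1\partial_r+B_0$, with
\begin{equation}\label{e:B}
\begin{aligned}
B_1&=(1-s)\Delta'-2iK+2i\sigma\Delta h'=2i\sigma r^2+2(1-s)(r-M)+2iam+\sigma O_b(1),\\
B_0&=\lambda+\sigma^2h'(\Delta h'-2\varpi)+2am\sigma h'+i\sigma\big(2(1-2s)r-\Delta h''-(1-s)\Delta'h'\big)\\
&=\lambda-2i\sigma r+4(am+isM)\sigma+\sigma O_b(\langle m\rangle/r)+\sigma^2O_b(1).
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{e:G}
\hat T(\sigma)=-2i\sigma Z+G(\sigma),
\end{equation}
where $G$ is a polynomial in $\sigma$, $X$ and angular derivatives with $O_b(1)$ coefficients.

We recall the local theory of $P$ \cite[Chapters 5 and 7]{Ol}. The point $r_+$ is a regular singular point with exponents $0$ and $s+iK(r_+)/\kappa$. For $\sigma\ne0$, infinity is an irregular singular point of rank one, with a basis of solutions
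\begin{equation}\label{e:inf}
r^{-1}(1+O_b(r^{-1})),\qquad e^{-2i\sigma r}r^{2s-1-4iM\sigma}(1+O_b(r^{-1})).
\end{equation}

For $J\in\N\cup\{\infty\}$, let $\Pi_J$ be the projection onto the harmonics with $\ell\le|s|+J$, and let $A_J=\Pi_JA\Pi_J$. We study $P$ for two families of parameters.

\begin{itemize}
\item[(R)] Here $\sigma\in\R\setminus0$, the truncation $J$ is arbitrary, and $\lambda$ is the eigenvalue of $A_J(\sigma)$ with label $(\ell,m)$. Eigenvalues are labeled increasingly for each $m$. We assume $\ell\ge\ell_0$ for a fixed $\ell_0$, and put $L=1+\ell+|\sigma|$. Uniformly in $J$,
\begin{equation}\label{e:R}
|\lambda-\lambda_\ell|\le C|\sigma|L,\qquad\lambda\ge(|m|-|a\sigma|)_+^2-CL.
\end{equation}
The first bound is the min-max principle. The second holds because the potential in $A$ equals $\big(\frac{m+s\cos\theta}{\sin\theta}-a\sigma\sin\theta\big)^2+4as\sigma\cos\theta+s$.

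\item[(C)] Here $J$ is finite and fixed, $\Im\sigma\ge0$, $\sigma\ne0$, and $\lambda$ is an eigenvalue of $A_J(\sigma)$ on the mode $m$. We put $\ell_0=|s|$ and $L=1+|\sigma|$. Pairing with an eigenvector gives $\lambda=c_0\sigma^2+O(L)$, with $0\le c_0\le a^2$.
\end{itemize}

In both families, the same pairing shows that
\begin{equation}\label{e:Lam}
\Lambda:=\lambda-s-a^2\sigma^2+2am\sigma\quad\text{satisfies}\quad\Im(\bar\sigma\Lambda)\le0.
\end{equation}

\subsection{The stationary and flat operators}

Fix $(\ell,m)$ and put $P_0=P(0,m,\lambda_\ell)$. Define
\[
\mu=|\Delta|^\ell\Big|\frac{r-r_+}{r-r_-}\Big|^{iam/\kappa},\qquad
\fc(g)=(-1)^{n_\ell}\frac{(p_\ell-1)!}{(2\ell+1)!}\int_{r_+}^\infty\mu\,\partial_r^{n_\ell}g\,dr.
\]

\begin{lemma}\label{l:zero}
The smooth solutions of $P_0u=0$ are the multiples of a monic polynomial $U$ of degree $n_\ell$. Moreover, for $\gamma>0$:
\begin{itemize}
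\item[(i)] if $u=cr^{-p_\ell}+O_b(r^{-p_\ell-\gamma})$, then $\fc(P_0u)=c$;
\item[(ii)] if $g=O_b(r^{-p_\ell-\gamma})$ and $\fc(g)=0$, then $g=P_0u$ for some $u=O_b(r^{-p_\ell-\gamma})$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $n_\ell$ times removes the zeroth order term of $P_0$, and gives
\[
\mu\,\partial_r^{n_\ell}P_0u=-\partial_r\big(\mu\Delta\,\partial_r^{n_\ell+1}u\big).
\]
As $\mu\Delta$ vanishes at $r_+$, smooth solutions are polynomials. On polynomials $P_0$ is triangular, with diagonal entry $(n_\ell-j)(j+p_\ell)$ in degree $j$. This proves the first claim. Integrating the identity gives (i).

For (ii), the function $v=-(\mu\Delta)^{-1}\int_{r_+}^r\mu\,\partial_r^{n_\ell}g$ is smooth across $r_+$. It is $O_b(r^{-2\ell-2-\gamma})$ because $\fc(g)=0$. Integrate it $n_\ell+1$ times from infinity to get $u$. Then $P_0u-g$ is a decaying polynomial, hence zero.
\end{proof}

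The flat operator is $P^\flat=-r^2\partial_r^2-2(1-s)r\partial_r+\lambda_\ell-2i\sigma Z$. It satisfies
\begin{equation}\label{e:flat}
P^\flat r^{-j}=(p_\ell-j)(j+n_\ell)r^{-j}+2i\sigma(j-1)r^{1-j}.
\end{equation}
Hence $P^\flat$ is invertible on the span of $r^{-1},\dots,r^{1-p_\ell}$. It also annihilates a polynomial in $\sigma$ and $1/r$,
\begin{equation}\label{e:H0}
H_0=\sum_{j=1}^{p_\ell}h_j\sigma^{p_\ell-j}r^{-j},\qquad h_{p_\ell}=1,\qquad h_{p_\ell-1}=-i(p_\ell-1)/\ell\quad\text{if }p_\ell>1.
\end{equation}

\subsection{Function spaces}

Our weights are
\[
w_\beta=r^\beta(1+|\sigma|r)^{-1-\beta}=r^{-1}\tau^{-1-\beta},\qquad\tau=|\sigma|+r^{-1}.
\]
Fix $\eta\in(0,\frac12)$ and put $b=n-\eta$. For $\alpha>0$ with $\alpha+b\in(0,\infty)\setminus\N$, set
\[
\beta_j=\min(j-\alpha,b),\qquad W_j^\alpha=|\sigma|^{\alpha-j+\beta_j}w_{\beta_j}.
\]
These satisfy
\begin{equation}\label{e:W}
W^\alpha_0=r^{-1}\tau^{\alpha-1},\qquad\tau^{-1}W^\alpha_j\le W^\alpha_{j+1}\le|\sigma|^{-1}W^\alpha_j,\qquad W^{\alpha+1}_{j+1}=W^\alpha_j.
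\end{equation}

A function $u$, smooth for real $\sigma\ne0$, belongs to $\cS^\alpha$ if
\[
\partial_\sigma^ju=O_b(\langle\sigma\rangle^{-N}W_j^\alpha)\quad\text{for all }j,N,
\]
and $\partial_\sigma^ju$ is continuous across $\sigma=0$ for $j<\alpha+b$. It belongs to $\cN$ if it is smooth on $\R$ and $\partial_\sigma^ju=O_b(\langle\sigma\rangle^{-N}r^{-1})$ for all $j,N$. We use the same names for functions defined only for small $\sigma$.

\begin{lemma}\label{l:S}
For bounded $\sigma$ the following hold.
\begin{itemize}
\item[(i)] $\cS^\alpha$ contains $\chi(\sigma r)O_b(r^{-\alpha})$. It contains $\sigma^iO_b(r^{-\gamma})$ if $i\in\N$, $\gamma\ge1$ and $i+\gamma\ge\alpha$. The $O_b$ factors may depend smoothly on $\sigma$.
\item[(ii)] $\sigma\cS^\alpha$ is the set of $g\in\cS^{\alpha+1}$ with $g(0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) and the inclusion $\sigma\cS^\alpha\subset\cS^{\alpha+1}$ follow from \eqref{e:W} and Leibniz' rule. So does the bound for $g/\sigma$ when $|\sigma|r\ge1$. When $|\sigma|r\le1$, use
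\[
\partial_\sigma^j(g/\sigma)=\int_0^1t^j(\partial_\sigma^{j+1}g)(t\sigma)\,dt,\qquad t^jW_j^\alpha(t\sigma)\le CW_j^\alpha(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:F}
If $\hat u\in\cS^\alpha+\cN$, then for $\ft\ge1$ and all $j$,
\[
(\ft\partial_\ft)^ju=O_b\big(\ft^{-\alpha+\eta}r^n(\ft+r)^{-1-n}\big).
\]
\end{lemma}

\begin{proof}
The part in $\cN$ contributes $O_b(r^{-1}\ft^{-\infty})$. Since $\partial_\sigma\sigma$ preserves $\cS^\alpha$, we may assume $\hat u\in\cS^\alpha$ and $j=0$.

Suppose that $\int_{|\sigma|\le2/\ft}|g|\lesssim\ft^{-\gamma}$, and that $|\partial_\sigma^ig|\lesssim|\sigma|^{\gamma-1-i}$ for $|\sigma|\ge1/\ft$ and all $i$. Splitting at $|\sigma|\sim1/\ft$ and integrating by parts gives $|\int e^{-i\sigma\ft}g\,d\sigma|\lesssim\ft^{-\gamma}$.

For $\ft\le r$, apply this to $g=r\hat u$ with $\gamma=\alpha$. For $\ft\ge r$, first integrate by parts $q=\lceil\alpha+b\rceil$ times, which leaves no term at $\sigma=0$. Then take $g=r^{-b}\partial_\sigma^q\hat u$ and $\gamma=\alpha+b+1-q\in(0,1)$. In both cases $u=O_b(\ft^{-\alpha}r^b(\ft+r)^{-1-b})$. Finally, $(\ft+r)/r\lesssim\ft$.
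\end{proof}

Every step below bounds a given seminorm by finitely many seminorms of the data, and their number does not depend on $\eta$. By approximation, we may therefore assume that $\mathcal D_{N,\alpha}<\infty$ for all $N$.

\section{Cauchy problem}\label{s:cauchy}

Let $\chi_1$ be smooth, equal to $0$ on $(-\infty,\frac18]$ and to $1$ on $[\frac14,\infty)$. Put
\[
v=\chi_1(t_0/r)u,\qquad f=T_sv.
\]
The set where $\ft\ge1$ and $u\ne v$ is bounded, so it suffices to study $v$.

\begin{lemma}\label{l:cauchy}
In the setting of Theorem~\ref{t:weak}, $(r\partial_\ft)^jf=O_b(r^{-1-\alpha})$ for all $j$, and $\hat f\in\cS^\alpha$. If the data have compact support, so does $f$.
\end{lemma}

\begin{proof}
In the region $r\sim R$, $0\le t\le r/4$, divide $t$ and $r$ by $R$. As $R\to\infty$, $T_s$ becomes a uniformly hyperbolic family with uniformly bounded smooth coefficients. The region is determined by the data on an annulus $r\sim R$. Local energy estimates therefore give $(r\partial_\ft)^ju=O_b(r^{-1-\alpha})$ for $0\le t_0\le r/4$. The same follows for $f$, which is supported in this set.

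There $|\ft|\le Cr$, so integration by parts gives $\partial_\sigma^j\hat f=O_b(r^{j-\alpha}\langle\sigma r\rangle^{-\infty})$. The last claim is finite speed of propagation.
\end{proof}

To define the constants in \eqref{e:p}, use $t_0$ as the time coordinate and write $T_s=\mathsf a\,\partial_{t_0}^2+\mathsf b\,\partial_{t_0}+\hat T(0)$, where $\mathsf b$ is a first order spatial operator. For compactly supported data, set $F=(\mathsf a\,\partial_{t_0}u+\mathsf b\,u)|_{\Sigma_0}$ and
\begin{equation}\label{e:I}
I_m=\int_{r_+}^\infty\Delta^{|s|}\Big(\frac{r-r_+}{r-r_-}\Big)^{iam/\kappa}\partial_r^n\langle F,Y_{|s|m}\rangle\,dr.
\end{equation}
We have $F=\int T_s(1_{t_0>0}u)\,dt_0$. So $\hat f(0)-F$ is the image under $\hat T(0)$ of a function with compact support. By Lemma~\ref{l:zero}(i), we may replace $F$ by $\hat f(0)$ in \eqref{e:I}.

\section{Invertibility of the radial operator}\label{s:rad}

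Let $w=w_\beta$ and $\|u\|_k=\sum_{j\le k}\sup_{r\ge r_0}|X^ju|/w$.

\begin{theorem}\label{t:rad}
Let $-p_{\ell_0}<\beta<n_{\ell_0}$, and let the parameters range over (R) or (C). For every $f\in\cX$ there is a unique $u\in\cX$ with $Pu=f$. For each $k$ there is $N$, independent of $\beta$, such that
\[
\|u\|_k\le C_{k,\beta}L^N\|f\|_N.
\]
\end{theorem}

We first prove the estimate, assuming that $u$ and $f=Pu$ lie in $\cX$.

\subsection{Estimates near the horizon and near infinity}

\begin{lemma}\label{l:reg}
There is $d\ge1$ such that, uniformly for bounded $\beta$,
\begin{gather}
\|u\|_k\le C_k(L^{2k}\|u\|_0+\|f\|_{k+d}),\label{e:reg}\\
|(ru)'|\le C\frac{w}{|\sigma|r}(L^6\|u\|_0+L^2\|f\|_{d+2})\qquad\text{for }r\ge3M.\label{e:rad}
\end{gather}
\end{lemma}

\begin{proof}
Let $E_k=L^2\|u\|_k+\|f\|_k$. We claim that $\|u\|_{k+1}\le C_kE_k$ for all large $k$. Away from $r_+$ and infinity, this is read off from the equation.

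Near $r_+$, the function $v=\partial_r^{k+1}u$ solves $\Delta v'+(B_1+k\Delta')v=O(E_kw)$. On a fixed interval around $r_+$,
\[
\Re(B_1+k\Delta')=(k+1-s)\Delta'+2\Im\sigma\,(\varpi-\Delta h')\ge1.
\]
At a point where $|v|$ is maximal on this interval, we have $\Delta(|v|^2)'\ge0$. Hence $v=O(E_kw)$.

For $r\ge3M$, by \eqref{e:h} and \eqref{e:B}, the function $\psi=ru$ solves
\begin{equation}\label{e:psi}
\psi''+B\psi'=O_b(L^2r^{-2})\psi-rf/\Delta,\qquad B=2i\sigma+O_b(L/r),\qquad\Re B\le C/r.
\end{equation}
So $v=\partial_r^{k+1}\psi$ solves $v'+Bv=O(E_kwr^{-k-1})$. Since $v=O(r^{-k-1})$, for large $k$ we can integrate from infinity, and we get $v=O(E_kwr^{-k})$. This proves the claim.

Now \eqref{e:reg} follows from the interpolation inequality $\|u\|_k\le\delta\|u\|_{k+1}+C\delta^{-k}\|u\|_0$, with $\delta=cL^{-2}$. Solving \eqref{e:psi} for $2i\sigma\psi'$ gives \eqref{e:rad}.
\end{proof}

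It remains to bound $\|u\|_0$. Suppose $\|u\|_0=1$ and $\|f\|_{d+2}\le1$. The function $rw$ is comparable to a constant for $|\sigma|r\ge1$. So integrating \eqref{e:rad} yields constants $c,C_1>0$ such that
\begin{equation}\label{e:max}
\sup\{|u|/w:\ |\sigma|r\le C_1L^7\}\ge c.
\end{equation}
We shall contradict \eqref{e:max} along sequences. We omit the index and pass to subsequences freely.

\subsection{Bounded frequencies}

Fix $\beta$ and $L_0$. We show that $\|u\|_0\le C\|f\|_{2d+2}$ for $L\le L_0$, with $d$ large and independent of $\beta$. If not, there is a sequence with $\|u\|_0=1$, $\|f\|_{2d+2}\to0$ and convergent parameters. Pick points $\bar r$ with $|\sigma|\bar r$ bounded and $|u(\bar r)|\ge\frac c2w(\bar r)$.

By \eqref{e:reg}, $\|u\|_{d+2}$ is bounded, so we can extract nonzero limits that solve homogeneous equations. These limits are smooth at $r_+$, and are $O_b(r^{-1})$ at infinity when the limiting frequency is nonzero. Indeed, for $d$ large the other local solutions violate the bounds on $d$ derivatives.

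If $\sigma$ has a nonzero limit, then $\bar r$ is bounded and the limit of $u$ contradicts Theorem~\ref{t:mode}. Otherwise $\lambda\to\lambda_\ell$ for some $\ell\ge\ell_0$, and there are two cases.

If $\bar r$ is bounded, the limit solves $P_0u=0$ and is $O(r^\beta)$. Since $\beta<n_\ell$, this contradicts Lemma~\ref{l:zero}.

If $\bar r\to\infty$, then $u(\bar r\,\cdot)/w(\bar r)$ converges on $(0,\infty)$ to an $O(r^\beta)$ solution of $P^\flat u=0$, with frequency $\lim\sigma\bar r$. When this frequency is $0$, the solutions are spanned by $r^{n_\ell}$ and $r^{-p_\ell}$, and no nonzero solution is $O(r^\beta)$. Otherwise the limit is a multiple of $H_0$, which has size $r^{-p_\ell}\gg r^\beta$ as $r\to0$. Both are contradictions.

\subsection{Large frequencies}

We show that there are $L_0$ and $N$, independent of $\beta$, such that $\|u\|_0\le L^N\|f\|_N$ for $L\ge L_0$. If not, there is a sequence, along which $\beta$ may vary, with
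\[
L\to\infty,\qquad\|u\|_0=1,\qquad\|f\|_k=O(L^{-\infty})\quad\text{for all }k.
\]
Call a function \emph{negligible} if it is $O(L^{-\infty}w)$; we abbreviate such terms by $\ngl$. By \eqref{e:reg}, $\|u\|_k=O(L^{2k})$. So by interpolation, if $u$ is negligible in $L^2(dr/r)$ on an interval of fixed logarithmic length, then all the $X^ju$ are negligible there. We shall prove that $u$ is negligible on $\{|\sigma|r\le C_1L^7\}$, which contradicts \eqref{e:max}.

\subsubsection{Oscillatory zones}

Let $r_1\ge r_++c$. A \emph{horizon zone} is an interval $[r_0,r_1]$ with $r_1$ bounded. A \emph{far zone} is an interval $\{r\ge r_1,\ |\sigma|r\le C_1L^7\}$ with $|\sigma|r_1\ge cL$. In both cases we require
\[
|K^2-\lambda\Delta|\ge c\,r^2(L+|\sigma|r)^2\quad\text{on the interval}.
\]
Let $D$ be the continuous square root of $K^2-\lambda\Delta$ with $D=K$ at $r_+$ in a horizon zone, and $D\sim K$ at the outer end of a far zone. Put
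\[
\zeta_\pm=i(K\pm D)/\Delta-i\sigma h'.
\]
Note that $\zeta_-$ is smooth at $r_+$. We have
\begin{equation}\label{e:sign}
\Re\zeta_-\ge-C/r,\qquad\Re(\Delta\zeta_+)\le Cr.
\end{equation}
In family (R) both real parts vanish. In family (C), up to errors allowed in \eqref{e:sign},
\[
\zeta_-=i\sigma\Big(\frac{c_0}{\varpi+\sqrt{\varpi^2-c_0\Delta}}-h'\Big),\qquad
\Delta\zeta_+=i\sigma\big(\varpi+\sqrt{\varpi^2-c_0\Delta}-\Delta h'\big).
\]
By \eqref{e:h}, the first bracket is negative and the second is positive.

\begin{lemma}\label{l:wkb}
Let $\zeta=\zeta_-$ in a horizon zone and $\zeta=\zeta_+$ in a far zone. Then $Xu=(r\zeta+O(1))u+\ngl$ in the zone. If $u$ is negligible at $r_1$, it is negligible in the whole zone.
\end{lemma}

\begin{proof}
Let $\mathcal R(\xi)=\Delta(\xi'+\xi^2)+B_1\xi-B_0$. The quadratic terms in the frequencies cancel in $\mathcal R(\zeta)$, so $\mathcal R(\zeta)=O_b(L+|\sigma|r)$. Also $2\Delta\zeta_\pm+B_1=\pm2iD+(1-s)\Delta'$. Starting from $\zeta$, each step of the iteration $\xi\mapsto\xi\mp\mathcal R(\xi)/(2iD)$ therefore gains a factor $(L+|\sigma|r)^{-1}$ in $\mathcal R$. Letting the number of steps grow slowly along the sequence, we obtain
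\[
\xi=\zeta+O_b(r^{-1}),\qquad\mathcal R(\xi)=O_b(L^{-\infty}).
\]
The function $v=u'-\xi u$ solves
\begin{equation}\label{e:v}
\Delta v'+Bv=-f-\mathcal R(\xi)u=\ngl,\qquad B=B_1+\Delta\xi=-\Delta\zeta^{\mathrm{op}}+O_b(r),
\end{equation}
where $\zeta^{\mathrm{op}}$ is the other one of $\zeta_\pm$.

In a horizon zone $|B(r_+)|\ge cL$. So \eqref{e:v} shows inductively that all derivatives of $v$ at $r_+$ are negligible. As $\partial_r^jv=O(L^{2j+2}w)$, Taylor's formula shows that $v$ is negligible for $|r-r_+|\le L^{-3}$. Now integrate \eqref{e:v} away from $r_+$. By \eqref{e:sign}, this loses only a fixed power of $L$.

At the outer end of a far zone, $|B|\ge c|\sigma|r^2\sim L^7r$. Each substitution $v=B^{-1}(\ngl-\Delta v')$ gains $L^{-7}$ and costs $L^2$, so $rv$ is negligible there. Now integrate \eqref{e:v} inwards. The zone has logarithmic length $O(\log L)$, so by \eqref{e:sign} the loss is again a fixed power of $L$.

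This proves the first claim. For the second, integrate $u'=\xi u+v$ from $r_1$, using \eqref{e:sign}.
\end{proof}

Suppose that $|K^2-\lambda\Delta|\ge cL^2r^4$ for all $r\ge r_0$. We then have overlapping horizon and far zones, and on the overlap $(\zeta_+-\zeta_-+O(1))u=\ngl$. So $u$ is negligible there, hence in both zones, and we are done. This settles family (C).

\subsubsection{The shape of the potential}

We now consider family (R). A hat denotes the limit of a quantity divided by $L$, except that $\hat\lambda=\lim\lambda/L^2$. By \eqref{e:R}, $\hat\lambda\ge0$, and $\hat\lambda=1$ if $\hat\sigma=0$. If $\hat\lambda=0$, then $|\hat m|\le|a\hat\sigma|$, so $|\hat K|\ge|\hat\sigma|r^2>0$ and the previous paragraph applies. Assume from now on that $\hat\lambda>0$. Then $\hat K^2-\hat\lambda\Delta>0$ on $[r_0,r_+)$.

In the exterior, write $r=M+\kappa\cosh x$ with $x>0$, and set
\[
\sk=\frac K{\sqrt\Delta}=\sigma\Big(\kappa\sinh x+2M\tanh\frac x2\Big)+\frac{K(r_+)}{\kappa\sinh x},\qquad
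y=(\sinh x)^{\frac12-s}e^{i\sigma h-i\int\sk\,dx}u.
\]
A prime on $\sk$ or $y$ means $\partial_x$. Using $\sk'=2\sigma r-\sk\coth x$, we get from \eqref{e:P*}
\begin{equation}\label{e:y}
y''+(V+2is\sk')y=\ngl,\qquad V=\sk^2-\lambda-(s-\tfrac12)^2-\frac{s^2-\frac14}{\sinh^2x}.
\end{equation}
We use this equation on intervals of bounded length away from $x=0$. On each of them we divide $y$ by a constant so that $|y|\simeq|u|/w$; negligible then means $O(L^{-\infty})$.

We compute
\[
\frac{\sinh^2x}{\cosh x}\,\sk'=\sigma\Big(\kappa\sinh^2x+2M-\frac{2M}{\cosh x}\Big)-\frac{K(r_+)}\kappa.
\]
The bracket increases from $0$ to $\infty$, with positive derivative. So if $\hat\sigma\hat K(r_+)>0$, the only critical point of $|\hat\sk|$ is a nondegenerate minimum. Otherwise $\hat\sk'$ never vanishes, or $\hat\sk\equiv0$. The case $\hat\sk^2>\hat\lambda$ everywhere has been treated, and two cases remain.

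\begin{itemize}
\item[(a)] \emph{Trapping.} The function $\hat\sk^2-\hat\lambda$ is positive except for one nondegenerate double zero. It tends to $+\infty$ at both ends.
\item[(b)] \emph{Barrier.} The set $\{\hat\sk^2<\hat\lambda\}$ is an interval $(x_1,x_2)$. We have $x_1=0$ exactly when $\hat K(r_+)=0$, and $x_2=\infty$ exactly when $\hat\sigma=0$. Any other endpoint is a simple zero of $\hat\sk^2-\hat\lambda$.
\end{itemize}

When $\hat\sigma=0$, we redefine $x_2$ along the sequence by $|\sigma|\kappa e^{x_2}=2L$. Away from $x=0$ we then have, uniformly and with derivatives,
\[
\sk/L=\pm e^{x-x_2}+\hat\sk(x)+o(1).
\]
After translation, $x_2$ is again a simple zero of the limiting potential.

Fix a small $\epsilon>0$. The region at distance at least $\epsilon$ to the right of the last zero, cut off at $|\sigma|r=C_1L^7$, is a far zone. The region at distance at least $\epsilon$ to the left of the first zero, continued to $r_0$, is a horizon zone unless $x_1=0$.

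\subsubsection{Inside the barrier}

On $[x_1+\epsilon/4,x_2-\epsilon/4]$ we have $V\le-c_\epsilon L^2$. The imaginary part of the potential does not enter $(|y|^2)''$, so
\[
(|y|^2)''\ge2c_\epsilon L^2|y|^2-\ngl.
\]
Compare $|y|^2$ with a hyperbolic cosine on intervals of length $\epsilon/2$. This shows that $u$ is negligible on $[x_1+\epsilon/2,x_2-\epsilon/2]$.

\subsubsection{Turning points and trapping}

Let $x_*>0$ be a simple or double zero, and let $I=[x_*-\epsilon,x_*+\epsilon]$. In this step the constants $c,C$ do not depend on $\epsilon$, and $L$ is large depending on $\epsilon$. On $I$ we have $|\sk|\simeq L$, $|\sk'|\le CL$ and $|V|\le C\epsilon L^2$.

An endpoint of $I$ either lies in the barrier, where $y$ and $y'$ are negligible, or bounds an oscillatory zone. In the second case, Lemma~\ref{l:wkb} gives
\begin{equation}\label{e:out}
y'=\big(\pm i\operatorname{sgn}(\sk)\sqrt V+O(1)\big)y+\ngl,
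\end{equation}
with $+$ at the right endpoint and $-$ at the left.

Let $\mathcal J=\Im(\bar yy')$ and $\mathcal I=\int_I|\sk'||y|^2dx$. By \eqref{e:y}, $\mathcal J'=-2s\sk'|y|^2+\ngl$. By \eqref{e:out}, the values of $\mathcal J$ at the two endpoints have opposite signs, up to negligible terms. Hence
\begin{equation}\label{e:J}
\sup_I|\mathcal J|\le C\mathcal I+\ngl.
\end{equation}

For a real function $\varphi$, the current
\[
Q=\varphi(|y'|^2+V|y|^2)+\varphi'\Re(\bar yy')-\tfrac12\varphi''|y|^2
\]
satisfies
\[
Q'=2\varphi'|y'|^2+(\varphi V'-\tfrac12\varphi''')|y|^2-4s\varphi\sk'\mathcal J+\ngl.
\]
We choose a bounded $\varphi$ with $\varphi'\ge0$ and
\begin{equation}\label{e:phi}
\varphi V'-\tfrac12\varphi'''\ge c(L|\sk'|+L^{3/2})\quad\text{on }I.
\end{equation}

At a simple zero, take $\varphi=\operatorname{sgn}V'$. At a double zero, let $x_c$ be the nearby critical point of $\sk$, and put $z=x-x_c$. Then $\sk\sk'/z\simeq L^2$ on $I$. Take $\varphi=\arctan(z/\delta)$, where $\delta=\Gamma L^{-1/2}$ and $\Gamma$ is a large constant. For $|z|\le\delta/2$ we have $-\varphi'''\ge c\delta^{-3}$ and $L|\sk'|\le C\Gamma L^{3/2}$. For $|z|\ge\delta/2$ we have $\varphi V'\ge cL^2|z|$, which dominates $|\varphi'''|\le2\delta^{-3}$. This proves \eqref{e:phi}.

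At the endpoints of $I$, \eqref{e:out} gives $|Q|\le C\sqrt\epsilon L|\mathcal J|+\ngl$. Also $\int_I|\sk'|\le C\epsilon L$. Integrating $Q'$ and using \eqref{e:J}, we obtain
\[
cL\mathcal I+cL^{3/2}\int_I|y|^2\,dx\le C\sqrt\epsilon L\mathcal I+\ngl.
\]
For small $\epsilon$, it follows that $u$ is negligible on $I$. By Lemma~\ref{l:wkb}, it is also negligible in the adjacent oscillatory zones.

\subsubsection{A barrier that reaches the horizon}

It remains to treat $[r_0,r_1]$ when $x_1=0$. We may take $r_1>r_+$ as close to $r_+$ as we like, and $u$ is negligible near $r_1$. Here primes are $r$ derivatives.

Fix an integer $j>|s|$. Put $v_1=\partial_r^{j-1}(e^{i\sigma h}u)$ and $v=v_1'$. By \eqref{e:P*},
\[
\Delta v''+\big((j+1-s)\Delta'-2iK\big)v'-\lambda v=O(L)(|v|+|v_1|)+\ngl.
\]
Hence $\mathcal E=\lambda|v|^2-\Delta|v'|^2$ satisfies
\[
\mathcal E'\ge c|v'|^2-CL^2(|v|^2+|v_1|^2)-\ngl.
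\]
Take $\Gamma$ large, and then $r_1$ such that $\Gamma\Delta(r_1)\le c$. Since $\lambda\ge cL^2$,
\[
(e^{\Gamma r}\mathcal E)'\ge e^{\Gamma r}\big(\tfrac12\Gamma\lambda|v|^2-CL^2|v_1|^2\big)-\ngl\quad\text{on }[r_0,r_1].
\]
We have $\mathcal E(r_0)\ge0$ and $\mathcal E(r_1)=\ngl$. Integration by parts gives $\int e^{\Gamma r}|v_1|^2\le C\Gamma^{-2}\int e^{\Gamma r}|v|^2+\ngl$. Therefore $v$ is negligible in $L^2$, and so is $u$, by integration from $r_1$. This completes the proof of the estimate.

\subsection{Existence}

By \eqref{e:inf} and variation of constants, the $O_b(r^{-1})$ solutions of $Pu=f$ on $[3M,\infty)$ form an affine line. Let $j$ be large. By Frobenius' method, the smooth solutions on $[r_0,3M]$ correspond bijectively to the polynomials $\pi$ of degree at most $j$ with $P\pi-f=O((r-r_+)^j)$.

Matching the Cauchy data at $3M$ thus gives $j+2$ linear equations in $j+2$ unknowns. By the estimate, the homogeneous system has only the zero solution. So the system is solvable, and Theorem~\ref{t:rad} is proved.\qed

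\section{The resolvent}\label{s:res}

\subsection{Existence and bounds}

From now on, the norms $\|\cdot\|_k$ also include $k$ angular derivatives. Let $\hat T_J=\Pi_J\hat T\Pi_J$.

\begin{prop}\label{p:res}
For real $\sigma\ne0$, the operator $\hat T_J(\sigma)$ has an inverse $R_J(\sigma)$ on $\Pi_J\cX$. If $f$ contains only eigenfunctions of $A_J(\sigma)$ with $\ell\ge\ell_0$, and $-p_{\ell_0}<\beta<n_{\ell_0}$, then uniformly in $J$
\[
\|R_J(\sigma)f\|_k\le C\langle\sigma\rangle^N\|f\|_N.
\]
For finite $J$ and $\ell_0=|s|$, the same holds for $\Im\sigma\ge0$, $\sigma\ne0$, with $C$ and $N$ depending on $J$.
\end{prop}

\begin{proof}
Let $Y$ be a normalized eigenfunction of $A_J(\sigma)$. The eigenvalue equation gives $\|Y\|_{H^{2k}}\le CL^{2k}$. By \eqref{e:R}, $\lambda\simeq L^2$ once $\ell\gg\langle\sigma\rangle$. So $\lambda^k\langle g,Y\rangle=\langle A_J^kg,Y\rangle$ gives
\[
|\langle g,Y\rangle|\le C\langle\sigma\rangle^{2k}L^{-2k}\|g\|_{H^{2k}}.
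\]
Apply Theorem~\ref{t:rad} to each component and sum.

For complex $\sigma$, put the matrix $A_J(\sigma)$ in triangular form in an orthonormal basis. Its entries are $O(\langle\sigma\rangle^2)$. Solve the resulting triangular system with Theorem~\ref{t:rad}.
\end{proof}

Write $R=R_\infty$. If $f\in\cX$, then $ZR_Jf\in\cX$ by \eqref{e:G}. So the identity
\[
R_J(\sigma')-R_J(\sigma)=R_J(\sigma')\big(\hat T_J(\sigma)-\hat T_J(\sigma')\big)R_J(\sigma)
\]
holds on $\Pi_J\cX$. It shows that $R(\sigma)f$ is smooth for real $\sigma\ne0$. For finite $J$, it shows that $R_J(\sigma)f$ is holomorphic for $\Im\sigma>0$ and continuous up to $\R\setminus0$.

\subsection{Regularity and causality}

Choose $\sigma_0>0$ so small that, for $|\sigma|\le\sigma_0$, the eigenvalues of $A(\sigma)$ with $\ell\le|s|+1$ stay simple for each $m$. They are then smooth in $\sigma$, and so are normalized eigenfunctions $Y_{\ell m}(\sigma)$ with $Y_{\ell m}(0)=Y_{\ell m}$.

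\begin{prop}\label{p:map}
If $\alpha<p$, then $R$ maps $\cS^\alpha$ to itself. For $|\sigma|\le\sigma_0$ and $\ell_0\le|s|+2$, the same holds with $\alpha<p_{\ell_0}$ for functions containing only the eigenfunctions of $A(\sigma)$ with $\ell\ge\ell_0$.
\end{prop}

\begin{proof}
Let $u=Rf$ and $u_j=\partial_\sigma^ju$. We omit the rapidly decreasing factors $\langle\sigma\rangle^{-N}$, which absorb all polynomial losses. We prove by induction that
\[
u_j=O_b(W_j^\alpha),\qquad Zu_j=O_b(W_{j+1}^\alpha).
\]
By \eqref{e:G},
\begin{equation}\label{e:uj}
\hat Tu_j=\partial_\sigma^jf+2ijZu_{j-1}-\sum_{k\ge1}\tbinom jk(\partial_\sigma^kG)u_{j-k}=O_b(W_j^\alpha).
\end{equation}
Since $-\alpha\le\beta_j\le b$, Proposition~\ref{p:res} applies with $\beta=\beta_j$ and gives the first bound.

In the second case of the statement, let $\Pi(\sigma)$ be the projection onto $\ell\ge\ell_0$. The argument just given bounds $\Pi u_j$. Differentiating $u=\Pi u$ bounds $(1-\Pi)u_j$ by the earlier derivatives.

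Next, $Zu_j=O_b(rW_j^\alpha)$ trivially, and $\sigma Zu_j=O_b(W_j^\alpha)$ by \eqref{e:G} and \eqref{e:uj}. So $Zu_j=O_b(\tau^{-1}W_j^\alpha)$, and \eqref{e:W} gives the second bound.

For $j<\alpha+b$, the weight $W_{j+1}^\alpha$ is locally integrable in $\sigma$. So $u_j$ has one-sided limits at $0$. By \eqref{e:uj} and induction, their difference lies in the kernel of $\hat T(0)$. It is $O(r^{\beta_j})$ with $\beta_j<n$, so it vanishes by Lemma~\ref{l:zero}.
\end{proof}

\begin{prop}\label{p:cause}
The functions $v$ and $f$ of Section~\ref{s:cauchy} satisfy $\hat v=R\hat f$.
\end{prop}

\begin{proof}
Let $g$ be smooth and compactly supported in $\{t_0>0\}\cap\{\ft>-T\}$. For finite $J$ and fixed $r$, the function $e^{i\sigma T}R_J\Pi_J\hat g$ is holomorphic, bounded and rapidly decreasing in the upper half plane. So the inverse Fourier transform of $R_J\Pi_J\hat g$ vanishes for $\ft<-T$. On the real axis,
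\[
R_J\Pi_J\hat g-\Pi_JR\hat g=R_J\Pi_JA(1-\Pi_J)R\hat g.
\]
By the uniformity in Proposition~\ref{p:res}, this tends to $0$ in $L^1(d\sigma)$ as $J\to\infty$.

Hence the inverse Fourier transform of $R\hat g$ solves $T_s\tilde v=g$ and vanishes for $\ft<-T$. In particular it vanishes when $t_0$ is very negative. By uniqueness for the Cauchy problem, it vanishes for $t_0\le0$.

Apply this to $g=\chi(r/\rho)f$ and let $\rho\to\infty$. By the proof of Lemma~\ref{l:cauchy}, $\hat g\to\hat f$ in $\cS^{\alpha'}$ for $\eta<\alpha'<\alpha$. So the inverse Fourier transform of $R\hat f$ vanishes for $t_0\le0$. By uniqueness again, it equals $v$.
\end{proof}

\subsection{The leading singularity at $\sigma=0$}

In this subsection $|\sigma|\le\sigma_0$ and $\ell\in\{|s|,|s|+1\}$. We write $P$ and $R$ for the actions of $\hat T$ and its inverse on the coefficient of $Y_{\ell m}(\sigma)$. By Proposition~\ref{p:map}, $R$ preserves $\cS^{p_\ell-\eta}$.

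\begin{lemma}\label{l:A}
$R$ maps $\cS^{p_\ell+1-\eta}$ into $\cN+\cS^{p_\ell+1-\eta}$.
\end{lemma}

\begin{proof}
Let $\alpha=p_\ell+1-\eta$ and $g\in\cS^\alpha$, so that $g(0)=O_b(r^{-\alpha})$. By Lemma~\ref{l:zero}, $g(0)=P_0(cr^{-p_\ell}+u_1)$, with $c=\fc(g(0))$ and $u_1=O_b(r^{-\alpha})$. Put
\[
\tilde u=cH_0+\chi(\sigma r)u_1\in\cN+\cS^\alpha.
\]
Every term of $P-P^\flat$ carries a factor $r^{-1}$ or $\sigma$ in front of an operator in $X$ with $O_b(1)$ coefficients. Since $P^\flat H_0=0$, Lemma~\ref{l:S}(i) gives $P\tilde u\in\cS^\alpha$.

Now $g-P\tilde u$ vanishes at $\sigma=0$, so it lies in $\sigma\cS^{p_\ell-\eta}$. Its image under $R$ lies in $\sigma\cS^{p_\ell-\eta}\subset\cS^\alpha$.
\end{proof}

For the rest of the subsection, $\ell=|s|$.

\begin{lemma}\label{l:B}
There is $H\in\cN$ with $H(0)=r^{-p}+O_b(r^{-p-1})$ and
\[
PH\in2iM(2\ell+1)\,\sigma r^{-p}+\cS^{p+2-\eta}.
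\]
\end{lemma}

\begin{proof}
Since $|Y_{\ell m}|^2$ is proportional to $(1-\cos\theta)^{|m+s|}(1+\cos\theta)^{|m-s|}$, first order perturbation theory gives
\[
\lambda'(0)=-2am+2as\langle\cos\theta\,Y_{\ell m},Y_{\ell m}\rangle=-2am-\frac{2am\ell}{\ell+1}.
\]
Say that $\sigma^ir^{-j}$ has degree $i+j$. By \eqref{e:B}, $P=P^\flat+P^1$ up to terms that raise the degree by at least $2$ and do not decrease $j$. Here
\[
P^1r^{-j}=d_jr^{-j-1}+e\,\sigma r^{-j},\qquad d_j=2j\big(M(j+s)+iam\big),\qquad e=\lambda'(0)+4am+4isM.
\]

We add to $H_0$ monomials of degree $p+1$ in order to cancel $P^1H_0$, using \eqref{e:flat}. The term $d_pr^{-p-1}$ is cancelled by adding $d_pr^{-p-1}/(2\ell+2)$. The terms $\sigma^{p+1-j}r^{-j}$ with $j<p$ can all be cancelled, by invertibility of $P^\flat$ on their span. What remains in degree $p+1$ is $\sigma r^{-p}$ times
\[
e+h_{p-1}d_{p-1}+\frac{2ip\,d_p}{2\ell+2}
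=e-2i(p-1)^2\Big(M+\frac{iam}\ell\Big)+2ip^2\Big(M+\frac{iam}{\ell+1}\Big).
\]
The middle term is absent if $p=1$. The terms in $M$ add up to $2iM(2s+2p-1)=2iM(2\ell+1)$. The terms in $am$ cancel, as one checks for $p=1$ and for $p=2\ell+1$, the only possible values. All terms of higher degree lie in $\cS^{p+2-\eta}$, by Lemma~\ref{l:S}(i).
\end{proof}

The singular part of the resolvent is carried by
\[
\Phi(\sigma,r)=\int_0^\infty\xi^nz^{p-1}\log z\;e^{-2\xi r}\,d\xi,\qquad z=\xi-i\sigma.
\]
The function $z^{p-1}\log z$ is the Fourier transform of a distribution equal to $(-1)^p(p-1)!\,\ft^{-p}e^{-\xi\ft}$ on $\ft>0$. Also $(p-1)!\,n!=(2\ell)!$. So on $\ft>0$, the inverse Fourier transform of $\Phi$ is
\begin{equation}\label{e:Phi}
(-1)^p(2\ell)!\;\ft^{-p}(\ft+2r)^{-1-n}.
\end{equation}

\begin{lemma}\label{l:C}
We have $U\Phi\in\cS^{p-\eta}$ and
\[
R(r^{-p})\in-\frac{2^{2\ell+1}}{(2\ell+1)!}U\Phi+\cN+\cS^{p+1-\eta}.
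\]
\end{lemma}

\begin{proof}
We first show that $r^n\partial_r^k\Phi\in\cS^\alpha$, where $k\in\{0,1\}$ and $\alpha=p+k-\eta$. Since $\alpha-j+\beta_j\le0$,
\[
|\partial_\sigma^j(z^{p-1}\log z)|\lesssim(1+\xi)|z|^{p-1-j-\eta}\le(1+\xi)|\sigma|^{\alpha-j+\beta_j}|z|^{-1-k-\beta_j}.
\]
Since $\beta_j<n$, the substitution $\xi\to\xi/r$ gives
\[
r^n\int_0^\infty\xi^{n+k}(1+\xi)|z|^{-1-k-\beta_j}e^{-2\xi r}d\xi\lesssim w_{\beta_j}.
\]
Applying $X$ inserts harmless factors $\xi r$. Continuity at $\sigma=0$ follows by dominated convergence.

Next we compare $P(U\Phi)$ with $P^\flat(r^n\Phi)$. At $\sigma=0$, the two operators annihilate $U$ and $r^n$ respectively, and $U-r^n=O_b(r^{n-1})$. Therefore
\[
P(U\Phi)-P^\flat(r^n\Phi)\in O_b(r^{n+1})\partial_r^2\Phi+O_b(r^n)\partial_r\Phi+\sigma\cS^{p-\eta}\subset\cS^{p+1-\eta}.
\]

A direct computation, followed by one integration by parts in $\xi$, gives
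\begin{align*}
P^\flat(r^n\Phi)&=-r^{n+1}\big(r\partial_r^2+(2\ell+2+2i\sigma r)\partial_r+2i\sigma(n+1)\big)\Phi\\
&=-2r^{n+1}\int_0^\infty\xi^{n+1}z^{p-1}e^{-2\xi r}d\xi
=-\frac{(2\ell+1)!}{2^{2\ell+1}}r^{-p}+\sum_{1\le j<p}c_j\sigma^{p-j}r^{-j}.
\end{align*}
By \eqref{e:flat}, the last sum equals $P^\flat\pi$, where $\pi\in\cN$ is a combination of the same monomials. Also $(P-P^\flat)\pi\in\cS^{p+1-\eta}$. Thus
\[
P(U\Phi-\pi)\in-\frac{(2\ell+1)!}{2^{2\ell+1}}r^{-p}+\cS^{p+1-\eta}.
\]
Apply $R$ and use Lemma~\ref{l:A}.
\end{proof}

\begin{prop}\label{p:tail}
If $g\in\cS^{p+2-\eta}$, then
\[
Rg\in\frac{2^{2\ell+2}M}{(2\ell)!}\,\fc(g(0))\;i\sigma\,U\Phi+\cN+\cS^{p+2-\eta}.
\]
\end{prop}

\begin{proof}
Let $c=\fc(g(0))$. By Lemmas~\ref{l:zero} and \ref{l:B}, $g(0)=P_0(cH(0)+u_1)$ with $u_1=O_b(r^{-p-2+\eta})$. By Lemmas~\ref{l:S} and \ref{l:B},
\[
g-P\big(cH+\chi(\sigma r)u_1\big)\in-2iM(2\ell+1)c\,\sigma r^{-p}+\sigma\cS^{p+1-\eta}.
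\]
Apply $R$, and use Lemmas~\ref{l:A} and \ref{l:C}.
\end{proof}

\section{Proof of the main theorems}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
We may take $\eta<\min(\alpha,\frac12)$. By Lemma~\ref{l:cauchy}, $\hat f\in\cS^\alpha$. Since $\alpha<1\le p$, Propositions~\ref{p:map} and \ref{p:cause} give $\hat v\in\cS^\alpha$. Lemma~\ref{l:F} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
Now $f$ has compact support, so $\hat f\in\cS^\alpha$ for every $\alpha$. Cut off $\hat v=R\hat f$ smoothly at $|\sigma|\sim\sigma_0$. The part supported away from $0$ lies in $\cN$, by Proposition~\ref{p:map}. Near $0$, decompose $\hat f$ according to the eigenfunctions of $A(\sigma)$.

\begin{itemize}
\item The modes $\ell\ge|s|+2$ contribute an element of $\cS^{p+2-\eta}$, by Proposition~\ref{p:map}.
\item The modes $\ell=|s|+1$ contribute an element of $\cN+\cS^{p+2-\eta}$, by Lemma~\ref{l:A}.
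\item The modes $\ell=|s|$ are given by Proposition~\ref{p:tail}. In the leading term we may replace $Y_{\ell m}(\sigma)$ by $Y_{\ell m}$, because $\sigma^2U\Phi\in\cS^{p+2-\eta}$.
\end{itemize}

We may also remove the cutoff in $\sigma$ from the leading term. Indeed, away from $0$ the function $\sigma U\Phi$ is a symbol in $\sigma$ with values in $\cX$, so that part contributes $O_b(r^{-1}\ft^{-\infty})$ for $\ft\ge1$.

Multiplication by $i\sigma$ corresponds to $-\partial_\ft$, and
\[
\fc\big(\langle\hat f(0),Y_{|s|m}\rangle\big)=(-1)^n\frac{(p-1)!}{(2|s|+1)!}I_m.
\]
So by \eqref{e:Phi}, the leading term is $\fp$. By Lemma~\ref{l:F}, the remainder and its $\ft\partial_\ft$ derivatives are $O(\ft^{-p-2+2\eta}r^n(\ft+r)^{-1-n})$. Since $\eta$ is arbitrarily small, the theorem follows.
\end{proof}

\appendix
\section{Mode stability}\label{s:mode}

The following argument is Whiting's integral transformation \cite{Wh}; compare \cite{SR,AMPW,TdC}.

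\begin{theorem}\label{t:mode}
Let $\Im\sigma\ge0$, $\sigma\ne0$ and $m\in\R$, and assume \eqref{e:Lam}. If $u\in\cX$ and $Pu=0$, then $u=0$.
\end{theorem}

\begin{proof}
The transpose of $P_*$ is
\[
P^t=-\Delta\partial_r^2-\big((1+s)\Delta'+2iK\big)\partial_r+\lambda-2s-2i(1+2s)\sigma r.
\]

\emph{Step 1.} Let $\psi$ be a distribution on $\R$ that is supported in $[r_+,\infty)$, is conormal at $r_+$, is a symbol at infinity, and solves $P^t\psi=0$. We show that $\psi=0$.

The function $\Psi(z)=\langle\psi,e^{2i\sigma z(r-M)}\rangle$ is holomorphic for $\Im(\sigma z)>0$. It is smooth up to the boundary, away from $z=0$. The transform sends $\partial_r$ to $-2i\sigma z$ and $r-M$ to $(2i\sigma)^{-1}\partial_z$. Hence
\begin{multline*}
z(z-1)\Psi''+\big((1-2s)(z-1)+(1-4iM\sigma)z\big)\Psi'\\
+\big(4\sigma^2\kappa^2z(z-1)+4\sigma(2M^2\sigma-am)z-2i(1-2s)M\sigma-\lambda\big)\Psi=0.
\end{multline*}
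On $z>1$, write $\Psi=z^s(z-1)^{2iM\sigma}g$. Then
\[
(z(z-1)g')'+\Big(\sigma^2\Omega-2am\sigma(2z-1)-s^2\frac{z-1}z-\Lambda\Big)g=0,
\]
where $\Omega=4\kappa^2z(z-1)+8M^2z+\frac{4M^2z}{z-1}-a^2>0$. The current $j=z(z-1)\Im(\bar\sigma\bar gg')$ satisfies
\[
j'=-\Im\sigma\Big(z(z-1)|g'|^2+\Big(|\sigma|^2\Omega+s^2\frac{z-1}z\Big)|g|^2\Big)+\Im(\bar\sigma\Lambda)|g|^2\le0.
\]

If $\Im\sigma>0$, then $j$ vanishes at $1$ and at $\infty$, so $g=0$. If $\sigma$ is real, then $j(1)=-2M\sigma^2|\Psi(1)|^2\le0$. At infinity, $g$ is $e^{2i\sigma\kappa z}$ times a symbol. The equation then forces $g\sim c\,e^{2i\sigma\kappa z}z^{-1+i\gamma}$ with $\gamma$ real, and $c\ne0$ unless $g=0$. Since $j(\infty)=2\kappa\sigma^2|c|^2$ and $j'\le0$, we get $g=0$ again. By analyticity $\Psi=0$, so $\psi=0$.

\emph{Step 2.} Put $\nu_\pm=-s\mp iK(r_\pm)/\kappa$ and
\[
\psi=(r-r_+)_+^{\nu_+}\,\tilde u,\qquad\tilde u=e^{i\sigma(h-2r)}(r-r_-)^{\nu_-}u.
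\]
On $r>r_+$, the function $\psi$ is a symbol and solves $P^t\psi=0$. Suppose that $\nu_+$ is not a negative integer. The identity $P^t\psi=(r-r_+)_+^{\nu_+}e^{i\sigma(h-2r)}(r-r_-)^{\nu_-}Pu$ holds on $\R$ for every smooth $u$ when $\Re\nu_+$ is large, and extends by analytic continuation in $s$. So $P^t\psi=0$ on $\R$, and $\psi=0$ by Step 1.

Suppose now that $\nu_+=-k$, with $k\ge1$ an integer. Let $\delta$ be the Dirac mass at $r_+$. Taking the residue in the same identity shows that $\tilde u\,\delta^{(k-1)}$ solves the equation. By Step 1, $\tilde u$ vanishes to order $k$ at $r_+$. Then $\psi$, extended by zero, is smooth up to $r_+$ from the right, and $P^t\psi\in\mathbb C\delta$.

The operator $P^t$ preserves $E=\operatorname{span}(\delta,\dots,\delta^{(k-1)})$, because the coefficient of $\delta^{(i+1)}$ in $P^t\delta^{(i)}$ is proportional to $i+1+\nu_+$. It is injective on $E$ by Step 1, hence onto. So we can correct $\psi$ by an element of $E$ and apply Step 1 once more.

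In both cases $u=0$ for $r>r_+$. A solution that is flat at a regular singular point vanishes, so $u=0$ everywhere.
\end{proof}

\end{document}
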